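\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\Pan}{\mathrm{Pan}}
\newcommand{\Sym}{\mathfrak{S}}

\title[Ehrhart positivity by averaging]{Ehrhart positivity for a class of panhandle matroids by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of McGinnis's theorem that the panhandle matroids
$\Pan_{k,n-2,n}$ are Ehrhart positive. It consists of averaging one coordinate
and an induction, and it proves along the way that hypersimplices are Ehrhart
positive. We also give a short, independent derivation of McGinnis's formula for
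the Ehrhart coefficients of the related weighted multi-hypersimplices.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\mathbb{R}^n$ be a polytope with integral vertices. By a theorem of
Ehrhart \cite{Ehrhart}, the function
\[
\ehr(P,t)=\#(tP\cap\mathbb{Z}^n)
\]
of the positive integer $t$ is a polynomial of degree $\dim P$. One calls $P$
\emph{Ehrhart positive} if the coefficients of $1,t,\dots,t^{\dim P}$ are all
positive. Base polytopes of matroids can fail to have this property
\cite{FerroniNot}, but Ferroni \cite{FerroniHyp} established it for the
hypersimplices
\[
\Delta_{k,n}=\{x\in[0,1]^n \mid x_1+\dots+x_n=k\}.
\]

This paper concerns the polytopes
\[
\Pi_{k,n}=\{x\in\Delta_{k,n}\mid x_{n-1}+x_n\le 1\}.
\]
For $1\le k\le n-2$ this is the base polytope of the panhandle matroid
$\Pan_{k,n-2,n}$ of \cite{Hanely}, and McGinnis \cite[Theorem 4.3]{McGinnis}
proved that it is Ehrhart positive. His proof first expresses each coefficient,
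for a larger family of weighted multi-hypersimplices, as a signed count of four
sets of weighted permutations \cite[Theorem 4.2]{McGinnis}. Two injections then
cancel the negative terms.

The positivity theorem has since been generalized several times. Deligeorgaki,
McGinnis and Vindas-Mel\'endez \cite{DMV} treated all panhandle matroids by
solving an enumeration problem on chain forests posed in \cite{Hanely}. Ferroni,
Morales and Panova \cite{FMPlpm} treated lattice path matroids by writing the
Ehrhart polynomial as a sum of order polynomials of fences. The nonnegativity of
those polynomials is a separate theorem, proved in \cite{FMPskew} with Kreweras's
determinant (see also \cite{Kahane}). Li and Shao treated series-parallel
extensions of multi-path matroids \cite{LiShaoSP} and then, using integral
operators, all integral polypositroids \cite{LiShaoPoly}. This settled the
conjecture of \cite{FJS} that positroids are Ehrhart positive.

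We do not reprove these generalizations. Our aim is to show that the original
theorem comes down to one observation: on the integer points of $t\Delta_{k,n}$,
all coordinates have the same average. This immediately gives
\begin{equation}\label{eq:factor}
\ehr(\Pi_{k,n},t)=\Bigl(1+\frac{kt}{n-1}\Bigr)\ehr(\Delta_{k,n-1},t).
\end{equation}
Quoting Ferroni's theorem would now finish the proof, but we do not need it. The
hyperplane $x_{n-1}+x_n=1$ cuts $\Delta_{k,n}$ into $\Pi_{k,n}$ and a reflected
copy of $\Pi_{n-k,n}$, so \eqref{eq:factor} yields a recurrence for
hypersimplices, from which positivity follows by induction. The complete argument
is in Section~\ref{sec:positivity}. It uses no generating functions, no
permutations and no formula for the coefficients.

The closest earlier work concerns \eqref{eq:factor}. Up to duality, the case
$n=2k+1$ is due to Fan and Li \cite{FanLi}. Chen, Li and Yao recall that case in
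the concluding remarks of the preprint \cite{CLY}, and they conjecture a formula
that would make the positivity of $\Pan_{k,n-2,n}$ evident. We therefore claim no
priority for the statement of \eqref{eq:factor}. Our contribution is its proof by
averaging, together with its use to prove positivity for the hypersimplices
themselves.

The signed formula of \cite{McGinnis} is no longer needed for positivity. So that
both main results of that paper are covered, we derive it in
Sections~\ref{sec:formulas} and~\ref{sec:comb}, in its full generality, by a
substitution in a single polynomial identity. That identity is a generating
function form of the inclusion-exclusion over cycles in
\cite{Hanely,FM,McGinnis}.

\section{Ehrhart positivity revisited}\label{sec:positivity}

For $0\le k\le n$, let $E_{k,n}=\ehr(\Delta_{k,n},t)$. This is the number of
$x\in\{0,1,\dots,t\}^n$ with coordinate sum $kt$. We have $E_{0,n}=E_{n,n}=1$,
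also for $n=0$. The reflection $x\mapsto(t-x_1,\dots,t-x_n)$ shows that
$E_{k,n}=E_{n-k,n}$. For polynomials $f,g$ in $t$, we write $f\succeq g$ if $f-g$
has nonnegative coefficients.

\begin{lem}\label{lem:average}
Let $1\le k\le n-1$ and put $\tau=t/(n-1)$. Then
$\ehr(\Pi_{k,n},t)=(1+k\tau)E_{k,n-1}$, and
\begin{equation}\label{eq:rec}
E_{k,n}=(1+k\tau)E_{k,n-1}+\bigl(1+(n-k)\tau\bigr)E_{k-1,n-1}-(1+t)E_{k-1,n-2}.
\end{equation}
\end{lem}

\begin{proof}
Replacing the last two coordinates by their sum maps the integer points of
$t\Pi_{k,n}$ to those of $t\Delta_{k,n-1}$, and a point $y$ has $1+y_{n-1}$
preimages. The $n-1$ coordinates of $y$ add up to $kt$, so by symmetry the
average of $y_{n-1}$ over all $y$ is $k\tau$. This proves the first identity.

Now consider the integer points of $t\Delta_{k,n}$. We have just seen that
$(1+k\tau)E_{k,n-1}$ of them satisfy $x_{n-1}+x_n\le t$. Those with
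$x_{n-1}+x_n\ge t$ are the reflections of the integer points of $t\Pi_{n-k,n}$,
so they number $(1+(n-k)\tau)E_{n-k,n-1}$, where $E_{n-k,n-1}=E_{k-1,n-1}$.
Subtracting the $(1+t)E_{k-1,n-2}$ points with $x_{n-1}+x_n=t$, which were
counted twice, gives \eqref{eq:rec}.
\end{proof}

\begin{lem}\label{lem:grow}
Let $1\le k\le n-1$ and put $\tau=t/(n-1)$. Then
\[
E_{k,n}\succeq(1+\tau)E_{k,n-1}
\qquad\text{and}\qquad
E_{k,n}\succeq(1+\tau)E_{k-1,n-1}.
\]
\end{lem}

\begin{proof}
We use induction on $n$. The inequalities for smaller $n$ imply in particular
that $E_{j,n'}\succeq0$ whenever $0\le j\le n'<n$. Put
\[
X=E_{k,n-1},\qquad Y=E_{k-1,n-1},\qquad Z=E_{k-1,n-2}.
\]
Then $X\succeq Z$: either $k=n-1$ and $X=Z=1$, or the second inequality applies
to $(k,n-1)$. Likewise $Y\succeq Z$: either $k=1$ and $Y=Z=1$, or the first
inequality applies to $(k-1,n-1)$. (For $n=2$ no hypothesis is used.) Since
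$1+t=(k-1)\tau+1+(n-k)\tau$, the recurrence \eqref{eq:rec} reads
\[
E_{k,n}-(1+\tau)X=(k-1)\tau\,(X-Z)+\bigl(1+(n-k)\tau\bigr)(Y-Z)\succeq0 .
\]
This is the first inequality. Replacing $k$ by $n-k$ turns it into the second.
\end{proof}

\begin{teo}[{\cite[Theorem 4.3]{McGinnis}}]\label{thm:positivity}
For $1\le k\le n-2$, the coefficient of $t^m$ in $\ehr(\Pi_{k,n},t)$ is positive
for every $0\le m\le n-1$. For $k=n-1$, we have $\ehr(\Pi_{k,n},t)=1+t$. Thus
$\Pi_{k,n}$ is Ehrhart positive for all $1\le k\le n-1$.
\end{teo}

\begin{proof}
Let $1\le k\le n-2$. Starting from $E_{k,n-1}$, apply the first inequality of
Lemma~\ref{lem:grow} until $E_{k,k+1}$ is reached, and then the second until
$E_{0,1}=1$ is reached. By Lemma~\ref{lem:average},
\[
\ehr(\Pi_{k,n},t)=\Bigl(1+\frac{kt}{n-1}\Bigr)E_{k,n-1}
\succeq\Bigl(1+\frac{kt}{n-1}\Bigr)\prod_{i=1}^{n-2}\Bigl(1+\frac{t}{i}\Bigr).
\]
The right side has positive coefficients in degrees $0,\dots,n-1$. For $k=n-1$,
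Lemma~\ref{lem:average} gives $(1+t)E_{n-1,n-1}=1+t$.
\end{proof}

\begin{rem}
The boundary case $k=n-1$ is described in \cite{McGinnis} as a triangle, with a
positive coefficient of $t^2$. It is in fact the segment $x_1=\dots=x_{n-2}=1$,
$x_{n-1}+x_n=1$, and the statement above includes this small correction.
\end{rem}

\begin{rem}
Lemma~\ref{lem:grow} recovers Ferroni's positivity theorem for hypersimplices
\cite{FerroniHyp}. It also recovers the inequality $E_{k,n}\succeq E_{k-1,n-1}$,
which is known from his work on half-open hypersimplices \cite{FerroniHalf}. For
$n\ge3$, the coefficient of $t^{n-1}$ in \eqref{eq:rec} gives the classical
recurrence for the Eulerian numbers.
\end{rem}

\section{Formulas for weighted multi-hypersimplices}\label{sec:formulas}

The rest of the paper is independent of Section~\ref{sec:positivity}. Fix
positive integers $c_1,\dots,c_{n-2}$ and consider the weighted
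multi-hypersimplex
\[
Q_k=\Bigl\{x\in\mathbb{R}^n_{\ge0}\;\Big|\;
x_i\le c_i\text{ for }i\le n-2,\quad x_{n-1}+x_n\le1,\quad
\sum_{i=1}^n x_i=k\Bigr\}.
\]
We assume that $1\le k\le 1+c_1+\dots+c_{n-2}$, since $Q_k$ is empty for larger
$k$. If all $c_i$ equal $1$, then $Q_k=\Pi_{k,n}$.

For a fixed positive integer $t$, let
\[
F(z,u)=\frac{1-(t+2)uz+(t+1)uz^2}{(1-z)^2}\,
\prod_{i=1}^{n-2}\frac{1-u^{c_i}z}{1-z}.
\]
At $u=z^t$, the first factor is $\sum_{j=0}^t(j+1)z^j$ and the others are
$\sum_{j=0}^{c_it}z^j$. Therefore
\begin{equation}\label{eq:gf}
\ehr(Q_k,t)=[z^{kt}]F(z,z^t)=[u^k]\sum_{j\ge1}u^j\,[z^{jt}]F(z,u).
\end{equation}
The term $j=0$ may be left out because $F(0,u)=1$ and $k\ge1$.

The following lemma will evaluate the inner coefficient. We write $C(\sigma)$ for
the set of cycles of a permutation $\sigma$, and $\cyc\sigma$ for their number.

\begin{lem}\label{lem:cycles}
For every integer $s\ge1$ and indeterminates $u_1,\dots,u_n$,
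\[
(n-1)!\,[z^s]\prod_{i=1}^n\frac{1-u_iz}{1-z}
=\sum_{\sigma\in\Sym_n}s^{\cyc\sigma-1}
\prod_{\gamma\in C(\sigma)}\Bigl(1-\prod_{i\in\gamma}u_i\Bigr).
\]
\end{lem}

\begin{proof}
Both sides have degree at most one in each $u_i$. We compare the coefficients of
$\prod_{i\in I}u_i$, where $|I|=\ell$. On the left we get
\[
(-1)^\ell(n-1)!\,[z^{s-\ell}](1-z)^{-n}
=(-1)^\ell(s-\ell+1)(s-\ell+2)\cdots(s-\ell+n-1).
\]
This holds for $s<\ell$ as well, since then $1\le\ell-s\le n-1$ and both sides
vanish. On the right, only the permutations preserving $I$ contribute, with a
sign $-1$ for each cycle inside $I$. Recall that
$\sum_{\sigma\in\Sym_\ell}x^{\cyc\sigma}=\prod_{i=0}^{\ell-1}(x+i)$
\cite[Proposition 1.3.7]{Stanley}. So the coefficient on the right is
\[
s^{-1}\prod_{i=0}^{\ell-1}(-s+i)\prod_{i=0}^{n-\ell-1}(s+i),
\]
which is the same product.
\end{proof}

\section{The combinatorial formula for the coefficients}\label{sec:comb}

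The objects below are those of \cite[Definitions 2.1 and 4.1]{McGinnis}, apart
from a convention for permutations with one cycle that is explained in
Remark~\ref{rem:convention}.

\begin{defi}
A \emph{cycle-ordered, weighted permutation of type $(n,r,k)$} consists of a
permutation $\sigma\in\Sym_n$ with $r$ cycles, a permutation $p\in\Sym_r$ with
$p(r)=1$, and a function $w:C(\sigma)\to\mathbb{Z}_{\ge0}$ such that
\[
d(p)+\sum_{\gamma\in C(\sigma)}w(\gamma)=k.
\]
Here $d(p)$ is the number $\des(p)$ of descents of $p$ if $r\ge2$, and $d(p)=1$
if $r=1$.

Let $\alpha$ and $\beta$ be the cycles containing $n-1$ and $n$ respectively;
they may coincide. Call the other cycles \emph{ordinary}. For any cycle $\gamma$,
put $c(\gamma)=\sum_{i\in\gamma,\,i\le n-2}c_i$. The triple $(\sigma,p,w)$ is
\emph{admissible} if $w(\gamma)<c(\gamma)$ for every ordinary cycle $\gamma$.
\end{defi}

\begin{teo}[{\cite[Theorem 4.2]{McGinnis}}]\label{thm:formula}
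The coefficient of $t^m$ in $(n-1)!\ehr(Q_k,t)$ is $|S_1|+|S_2|-|S_3|-|S_4|$,
where the $S_i$ are the following sets of admissible triples:
\[
\begin{array}{c|c|l}
 &\text{type}&\text{conditions}\\ \hline
S_1&(n,m+1,k)& w(\alpha)\le c(\alpha),\quad w(\beta)\le c(\beta)\\
S_2&(n,m+1,k)& \alpha\ne\beta,\quad w(\alpha)>c(\alpha),\quad w(\beta)=c(\beta)\\
S_3&(n,m,k)& \alpha\ne\beta,\quad w(\alpha)>c(\alpha),\quad w(\beta)<c(\beta)\\
S_4&(n,m,k)& \alpha=\beta,\quad w(\alpha)>c(\alpha).
\end{array}
\]
\end{teo}

\begin{proof}
In Lemma~\ref{lem:cycles}, set $u_i=u^{c_i}$ for $i\le n-2$. Both sides are then
linear combinations of the four monomials $1$, $u_{n-1}$, $u_n$, $u_{n-1}u_n$
with coefficients in $\mathbb{Q}[u]$. So the identity survives the
$\mathbb{Q}[u]$-linear substitution
\[
1\mapsto1,\qquad u_{n-1}\mapsto(t+1)u,\qquad u_n\mapsto u,\qquad
u_{n-1}u_n\mapsto(t+1)u.
\]
The left side becomes $(n-1)!\,[z^s]F(z,u)$. On the right, an ordinary cycle
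$\gamma$ gives the factor $1-u^{c(\gamma)}$. With $a=c(\alpha)$ and $b=c(\beta)$,
the remaining one or two cycles give
\[
B_\sigma=
\begin{cases}
(1-u^{a+1})-t\,u^{a+1}&\text{if }\alpha=\beta,\\[2pt]
(1-u^{a+1})(1-u^{b+1})+u^{a+1}(u^b-u^{b+1})-t\,u^{a+1}(1-u^b)
&\text{if }\alpha\ne\beta.
\end{cases}
\]
The second line is a regrouping of $1-(t+1)u^{a+1}-u^{b+1}+(t+1)u^{a+b+1}$.

Now take $s=jt$ and insert the result in \eqref{eq:gf}. The sum over $j$ is given
by Euler's identity \cite[Proposition 1.4.4]{Stanley} in the form
\[
\sum_{j\ge1}j^{r-1}u^j=\frac{1}{(1-u)^r}\sum_{p\in\Sym_r,\ p(r)=1}u^{d(p)}.
\]
(For $r\ge2$ the final entry $1$ adds exactly one descent to a permutation of
$r-1$ letters, and for $r=1$ this is the geometric series.) Writing
$r=\cyc\sigma$, we obtain
\[
(n-1)!\ehr(Q_k,t)=[u^k]\sum_{\sigma\in\Sym_n}\ \sum_{p\in\Sym_r,\ p(r)=1}
t^{r-1}u^{d(p)}\,\frac{B_\sigma}{(1-u)^r}
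\prod_{\gamma\text{ ordinary}}\bigl(1-u^{c(\gamma)}\bigr).
\]
This holds for every positive integer $t$, and hence as an identity of
polynomials in $t$.

Assign one factor $1/(1-u)$ to each cycle. The series
\[
\frac{1-u^e}{1-u},\qquad \frac{u^e-u^{e+1}}{1-u},\qquad \frac{u^{e+1}}{1-u}
\]
enumerate the weights $w<e$, $w=e$ and $w>e$ respectively. The ordinary cycles
therefore receive exactly the admissible weights. The terms of $B_\sigma$ free of
$t$ contribute to $t^m$ when $r=m+1$: the first term of each line counts $S_1$,
and the middle term of the second line counts $S_2$. The terms with the factor
$-t$ contribute when $r=m$: they count $S_3$ if $\alpha\ne\beta$ and $S_4$ if
$\alpha=\beta$.
\end{proof}

\begin{rem}\label{rem:convention}
In \cite{McGinnis} the statistic $\des(p)$ is used for $r=1$ as well, and the
triples with one cycle are handled by special clauses in the definitions of $S_1$
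and $S_4$. The effect is that $|S_1|=(n-1)!$ when $m=0$ and $S_4=\emptyset$ when
$m=1$. Our convention gives the same values, because each of the $(n-1)!$ triples
with one cycle has weight $k-1\le c(\alpha)$. In all other cases the sets are
identical to those of \cite{McGinnis}.
\end{rem}

\end{document}
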